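# The Fine Classification of Conjunctive Queries of Unbounded Arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Müller classified the parameterized space complexity of conjunctive queries of bounded arity. We treat arbitrary arity. Bounded adaptive (equivalently, submodular) width, which was known to give fixed-parameter tractability, already gives membership in TREE. Adaptive versions of tree depth and pathwidth give membership in para-L and completeness for PATH. These boundaries are exact unless classical O(log² n) space bounds can be improved. Under hypotheses on directed reachability, we also exhibit a degree that does not occur in bounded arity.

## 1. Previous work and results

For a class 𝒜 of finite relational structures, p-Hom(𝒜) asks whether a given **A** ∈ 𝒜 maps homomorphically to a given **B**. The parameter is k = |**A**|, the input length is n, and relations are given as lists of tuples.

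*Pl-space* means space f(k) + O(log n) with f computable. Deterministic and nondeterministic pl-space define para-L and para-NL. The class PATH allows pl-space and f(k) log n nondeterministic bits. The class TREE additionally allows f(k) co-nondeterministic bits. Completeness refers to pl-reductions, as in [1].

**Bounded arity.** Let 𝒜 be decidable and of bounded arity, with cores of bounded treewidth. Chen and Müller [1] proved that p-Hom(𝒜) is

- in para-L if the cores have bounded tree depth;
- PATH-complete if they have bounded pathwidth and unbounded tree depth;
- TREE-complete otherwise.

Their later refinement [2] also assumes bounded arity. It is known that PATH = para-L implies NL ⊆ DSPACE(o(log² n)) [3].

**Unbounded arity.** Marx [4] proved that bounded submodular width implies fixed-parameter tractability and is equivalent to bounded adaptive width. The version for cores is in [5]. Lanzinger [6, Theorem 1.4] recently proved W[1]-hardness for every recursively enumerable hypergraph class of unbounded submodular width.

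The known algorithms for bounded submodular width [4, 7, 8] store polynomially large intermediate relations. Membership in LOGCFL is known under the stronger assumption of bounded hypertree width [9]. The space bounds of [10] treat the query as fixed. To my knowledge, no classification with respect to para-L, PATH and TREE was known.

### The measures

The hypergraph H = (V, E) of a structure has the entry sets of its tuples as edges. Its *primal graph* G joins two vertices when they share an edge. A *weighting* is a map μ: V → ℝ≥0 with μ(e) := Σ_{v∈e} μ(v) ≤ 1 for all e ∈ E. Marx's *adaptive width* is

adw(H) = max over weightings μ, of min over tree decompositions of G, of max over bags X, of μ(X).

Define the *adaptive pathwidth* apw(H) in the same way with path decompositions. Define the *adaptive tree depth* atd(H) with elimination forests. An elimination forest is a rooted forest on V in which adjacent vertices of G are comparable. Its bags are the paths starting at a root.

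We have adw ≤ apw ≤ atd. In bounded arity these measures are, up to constant factors, treewidth, pathwidth and tree depth (each plus one).

### New results

Throughout, 𝒜 is a decidable class of structures of **arbitrary arity**, and ℋ is the class of hypergraphs of its cores.

**Theorem A.** Suppose ℋ has bounded adaptive width. Then p-Hom(𝒜) ∈ TREE. Moreover:

1. If atd is bounded on ℋ, then p-Hom(𝒜) ∈ para-L.
2. If apw is bounded and atd is unbounded, then p-Hom(𝒜) is PATH-complete.
3. If apw is unbounded, then p-Hom(𝒜) ∉ para-NL unless LOGCFL ⊆ NSPACE(o(log² n)), and p-Hom(𝒜) ∉ para-L unless LOGCFL ⊆ DSPACE(o(log² n)).

For example, atd is at most the fractional edge cover number. So queries of bounded fractional edge cover number can be evaluated in para-L.

The quoted results of [3, 6] and Lemma 1 below turn Theorem A into exact characterizations.

**Corollary.** Assume FPT ≠ W[1].

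- p-Hom(𝒜) ∈ FPT ⇔ p-Hom(𝒜) ∈ TREE ⇔ adw is bounded on ℋ.
- If LOGCFL ⊄ NSPACE(o(log² n)), then p-Hom(𝒜) ∈ PATH ⇔ apw is bounded on ℋ.
- If NL ⊄ DSPACE(o(log² n)), then p-Hom(𝒜) ∈ para-L ⇔ atd is bounded on ℋ.

Case 3 of Theorem A is a conditional lower bound, whereas bounded arity gives TREE-hardness. The next theorem shows that TREE-hardness cannot be expected in general.

**Theorem B.** There is a decidable class 𝒜 of acyclic cores that falls under case 3 and has the following property. If p-Hom(𝒜) is even PATH-hard, then for every ε > 0 directed reachability can be decided simultaneously in time n^{o(log n)} and space O(n^ε).

No such reachability algorithm is known for any ε < 1, and none exists in the NNJAG model [11]. If none exists at all and Savitch's theorem is optimal, this problem lies in none of the three degrees of [1].

The proofs have two parts. First, we encode many variables jointly in O(log n) bits and decode them with the Cook–Mertz algorithm. Second, we find decompositions whose bags have such codes. The obstructions turn out to be long induced paths and nested configurations that we call fans (Theorem 10).

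## 2. Preliminaries

The letter f denotes computable functions and may change between occurrences. Constants in O(·) never depend on the parameter. We freely compose pl-space computations. Objects that depend only on **A** are found by exhaustive search. We ignore nullary relations and cores without tuples, which are trivial to handle. Thus every vertex lies in an edge.

Connected sets are nonempty. N(X) is the set of vertices outside X with a neighbour in X, and N[X] = X ∪ N(X). Two sets *touch* if they intersect or are joined by an edge. We use two standard facts about a tree decomposition of G:

- For any family of pairwise touching connected sets, some bag meets them all.
- For any probability distribution γ on V, some bag S leaves only components of G − S with γ-measure at most 1/2.

An *H-instance* gives, for each e ∈ E, a list R_e of assignments to e, called *rows*. Repetitions are allowed. A *solution* is an assignment h to V with h|_e ∈ R_e for all e.

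**Lemma 1** (cf. [1, 5]). Let H be the hypergraph of the core of **A**. Questions "**A** → **B**?" and H-instances can be translated into each other in pl-space.

*Proof.* Replace **A** by its core. Given **B**, let R_e list the assignments to e that preserve all tuples of **A** with entry set e.

Conversely, given an H-instance, let the elements of **B** be pairs (vertex, value). For each tuple (a₁, …, a_r) in a relation of **A** and each row t of its entry set, put ((a₁, t(a₁)), …, (a_r, t(a_r))) into the same relation of **B**. A solution h gives the homomorphism a ↦ (a, h(a)). The first coordinate of any homomorphism g is an automorphism α of the core. Then gα⁻¹ has the form a ↦ (a, h(a)), and h is a solution. ∎

In the *tree evaluation problem*, each leaf of a rooted tree carries a b-bit string. Each inner node carries the table of a function from its children's values to b-bit strings. The task is to compute the value at the root.

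**Theorem (Cook–Mertz [12]; stated in this form in [13]).** Tree evaluation with height at most h and fan-in at most d can be solved in space O(db + h log(db)).

## 3. Profiles and short codes

As in Marx's algorithm, different solutions will use different decompositions. Our costs, however, refer only to statistics of single relations. This is what permits decoding in small space.

A *profile* of H is a family of monotone functions b_e: 2^e → [0,1], for e ∈ E, with b_e(∅) = 0. They need not be submodular or agree with one another. For v ∉ Z put

δ(v | Z) = min { b_e(X ∪ {v}) − b_e(X) : v ∈ e ∈ E, X ⊆ Z ∩ e }.

A *sequence* is a list of distinct vertices, also regarded as a set. For a sequence Z and v ∈ Z, let μ_Z(v) = δ(v | predecessors of v in Z). Put μ_Z = 0 outside Z. The *price* of Z is ‖Z‖ = μ_Z(Z).

The *cost* c(X) of a set X is the least price of a sequence containing X. The cost of a tree or path decomposition is the largest cost of a bag. The following properties hold.

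- **(P1)** If Z′ ∩ N(v) ⊆ Z, then δ(v | Z) ≤ δ(v | Z′). The function c is monotone and subadditive.
- **(P2)** Each μ_Z is a weighting. If Z ∩ e ⊆ X ⊆ e, then appending X∖Z to Z raises the price by at most b_e(X) − b_e(Z ∩ e). In particular, c(e) ≤ 1.
- **(P3)** The restrictions of a weighting μ to the edges form a profile whose price and cost both equal μ.

For subadditivity, concatenate two sequences and delete repetitions. For (P2), telescope the inequality δ(v | Z) ≤ b_e((Z ∪ {v}) ∩ e) − b_e(Z ∩ e). The rest is immediate.

Let ν = |V|. A profile is *discrete* if its values are multiples of 1/ν. The number of discrete profiles depends only on H.

**Lemma 2.** Consider an H-instance with between 1 and M rows per edge. For each discrete profile and each sequence Z one can define *codes*, consisting of one index for each vertex of Z, with these properties.

1. A code has at most (‖Z‖ + 1)(log M + ν) bits and decodes to an assignment to Z.
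2. The decoded value of v depends only on the prefixes of Z and of the code that end at v. It is computable from the instance and the code in pl-space.
3. For every solution h there is one discrete profile under which h|_Z has a code for every Z.

*Proof.* Let q be the least power of two with q^ν > M. Then ν log q ≤ log M + ν.

For v ∈ Z, fix the first pair (e, X) attaining the minimum that defines μ_Z(v). The index of v is an integer j with 1 ≤ j ≤ q^{νμ_Z(v)+1}. To decode it, consider the rows of R_e that agree with the values already decoded on X. Assign to v its j-th most frequent value in these rows, breaking ties lexicographically. If there is no such value, use a fixed default. Summing the lengths of the indices gives property 1.

For property 3, let n_e(X) ≥ 1 count the rows of R_e that agree with h on X. Put

a_e(X) = ⌊log_q n_e(X)⌋,  b_e(X) = (a_e(∅) − a_e(X))/ν.

This is a discrete profile. The position of h(v) in the frequency order is at most

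n_e(X)/n_e(X ∪ {v}) < q^{a_e(X) − a_e(X∪{v}) + 1} = q^{νμ_Z(v)+1}.

It remains to decode in pl-space. Represent values and rows by O(log n)-bit pointers into the input. Write X = {x₁, …, x_s}, and let p₀ be the first row of R_e. Let p_i be the first row that agrees with p_{i−1} on x₁, …, x_{i−1} and has the decoded value at x_i. Use a failure symbol if there is no such row or if p_{i−1} failed.

Then p_i is a function of two pointers. For the given code, the value of v is a function of p_s. The tables of all these functions are computable in pl-space.

Unfolding this program gives a pl-space computable tree evaluation instance with fan-in at most two, height O(ν²) and O(log n)-bit values. Cook–Mertz evaluates it in space O(log n + ν² log log n), which is O(log n + ν⁴). ∎

## 4. Cheap tree decompositions

In this section adw(H) ≤ w, where w ≥ 1, and the profile is arbitrary. The minimax step below appears in [6], and the ball cutting is in the spirit of [14]. The rounding and the recursion adapt arguments that Marx [4] gave for a global submodular function.

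**Lemma 3.** For every probability distribution γ on V there is a set S with c(S) = O(w²) such that every component of G − S has γ-measure at most 2/3.

*Proof.* For each weighting, some set of weight at most w leaves only components of measure at most 1/2. By the minimax theorem there is a random such set S\* with 𝔼 μ(S\*) ≤ w for all weightings μ.

Let ℓ(v) be the least number 2^i, i ∈ ℤ, that is at least max{Pr[v ∈ S\*], 1/(2ν)}. Then

Σ_v μ(v)ℓ(v) ≤ 2w + 1 ≤ 3w for every weighting μ.  (1)

The *length* of a path is the sum of ℓ over its vertices. A path of length at most 1/4 avoids S\* with probability at least 3/4. Consequently, for every vertex u,

the vertices joined to u by a path of length at most 1/4 have measure at most (1/2)/(3/4) = 2/3.  (2)

Let S₀ = {v : ℓ(v) > 1/64}. By (P2) and (1), c(S₀) ≤ 192w. We are done unless G − S₀ has a component C of measure greater than 2/3. In that case C is unique. Let d(u,v) be the least length of a u–v path in C.

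*There are few centres.* Choose a maximal set of *centres* in C with pairwise distances greater than 1/8. Every vertex of C is within distance 1/8 of a centre.

Suppose there are at least two centres. From each one, follow an induced path in C towards another centre until the length first reaches 3/64. These initial segments have length at most 1/16, so no two touch. Weight 1/2 on their vertices is therefore a weighting. By (1), there are at most 128w centres.

*Cutting around one centre u.* Put φ(v) = d(u,v). Adjacent vertices satisfy φ(v) ≤ φ(v′) + ℓ(v). Call ⌊φ(v)/ℓ(v)⌋ the *cell* of v. Order C by decreasing ℓ, and among vertices with equal ℓ put even cells before odd cells. Call this sequence π.

Choose ρ uniformly from [1/8, 1/4]. Call v a *seed* if ρ < φ(v) ≤ ρ + ℓ(v). The seeds meet every path in C from {φ ≤ 1/8} to {φ > 1/4}. Let S_ρ be the closure of the set of seeds under taking π-earlier neighbours. By (P1), c(S_ρ) ≤ μ_π(S_ρ).

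Each v ∈ S_ρ is reached from a seed by steps to earlier neighbours. Along this walk ℓ never decreases. Consider a maximal stretch on which ℓ has a constant value λ. Within it, each step changes the cell by at most one, and no step goes from an even cell to an odd cell. So the cell changes at most once, and φ varies by less than 2λ.

The first φ-value of the stretch is within λ of the preceding φ-value, or of ρ for the first stretch. Summing 3λ over the powers of two λ ≤ ℓ(v) gives |φ(v) − ρ| ≤ 6ℓ(v). Hence Pr[v ∈ S_ρ] ≤ 96ℓ(v). By (1), some ρ has c(S_ρ) ≤ 288w.

Let S be the union of S₀ and one such set for each centre. Then c(S) = O(w²). Every component of C∖S lies within distance 1/4 of a single centre, so (2) applies. ∎

**Theorem 4.** For every profile, G has a tree decomposition of cost O(w²).

*Proof.* Let σ be the bound of Lemma 3 plus one. We show by induction on |C| that, if C is connected and c(N(C)) ≤ 3σ, then G[N[C]] has a tree decomposition of cost at most 4σ whose root bag contains N(C). Applying this to the components of G proves the theorem.

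Take a sequence W ⊇ N(C) of price at most 3σ. Apply Lemma 3 to γ = μ_W/‖W‖, or to any γ if ‖W‖ = 0. Add a vertex of C to the resulting set, obtaining S with c(S) ≤ σ.

Let C′ be a component of C∖S, and let C″ be the component of G − S containing it. Then N(C′) ⊆ S ∪ (W ∩ C″). List a cheapest sequence containing S, followed by the remaining vertices of W ∩ C″ in the order of W. All neighbours of these last vertices lie in S ∪ C″. So (P1) gives

c(N(C′)) ≤ σ + μ_W(C″) ≤ 3σ.

Attach the inductively obtained decompositions to the root bag N(C) ∪ (S ∩ C). ∎

## 5. Fans and cheap path decompositions

Fix m ≥ 2. An *m-fan* in a graph consists of

- pairwise non-touching connected sets Y, B₁, …, B_m, called the *hub* and the *blades*;
- vertices d₁, …, d_m ∈ N(Y), called *connectors*, with d_i ∈ N(B_j) if and only if i = j.

The connectors may be adjacent to one another.

Every connected set has *rank* at least 0. A connected set has rank at least r + 1 if it contains an m-fan whose blades all have rank at least r. Rank is monotone under inclusion. Write rk_m(G) for the largest rank of a connected set.

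In this section, fix a tree decomposition of G, and let H⁺ be the hypergraph whose edges are its bags. **Prices and costs refer to an arbitrary profile of H⁺.** Call a set *flat* if it lies in a bag. By (P2), a flat set Q has c(Q) ≤ 1 and μ_Z(Q) ≤ 1 for every sequence Z.

**Lemma 5.** Let Γ be a graph on a subset of V, and let 𝒬 be a family of flat cliques of Γ covering its vertices. Assume:

(∗) If Y is connected in Γ and the members of J ⊆ 𝒬 are disjoint from Y, then fewer than m members of J suffice to cover N_Γ(Y) ∩ ⋃J.

Then Γ has a path decomposition of cost at most 4m².

*Proof.* Neighbourhoods are taken in Γ. A *task* (J, Z, S) consists of a family J ⊆ 𝒬 with union U, a sequence Z, and a set S ⊆ U∖Z, such that:

- (a) μ_Z(Q) ≥ ‖Z‖/m² for all Q ∈ J;
- (b) S ⊆ ⋃_i N(Y_i) for at most m connected sets Y_i disjoint from U.

We show by induction on |U∖Z| that Γ[U∖Z] has a path decomposition whose first bag contains S and whose bags X all satisfy c(Z ∪ X) ≤ 4m². The task (𝒬, ∅, ∅) then gives the lemma.

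If U ⊆ Z, use the empty decomposition. Otherwise (a) and flatness give ‖Z‖ ≤ m². By (b) and (∗),

every subfamily of J covering S contains fewer than m² sets that cover S.  (3)

If S is empty, replace it by a singleton in U∖Z. Statement (3) remains true.

*Splitting the task.* Let Z′ be Z followed by S, and let μ = μ_{Z′}. Call Q ∈ J *light* if μ(Q ∩ S) < μ(S)/m². By (3), the light sets do not cover S. Choose v ∈ S that lies in no light set, and put

J₁ = {Q ∈ J : v ∈ Q},  U₁ = ⋃J₁,

J₂ = {Q ∈ J : Q ⊄ U₁},  U₂ = ⋃J₂,  Y = U₁∖U₂.

Then U = U₁ ∪ U₂ and v ∈ Y. The vertex v is adjacent to every other vertex of U₁. So Y is connected and U₁ ∩ U₂ ⊆ N(Y).

By (∗), fewer than m sets Q_i ∈ J₂ cover N(Y) ∩ U₂. Each Q_i∖U₁ is a nonempty clique, hence connected. Define

S₁ = (U₁ ∩ ⋃_i N(Q_i∖U₁)) ∖ Z′,

S₂ = (U₂ ∩ (S ∪ N(Y))) ∖ Z.

The triple (J₁, Z′, S₁) is a task. Condition (a) holds because no member of J₁ is light, and the sets Q_i∖U₁ witness (b).

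The triple (J₂, Z, S₂) is also a task. Condition (a) is inherited. For (b), merge Y into a set Y_i adjacent to v. If S was originally empty, use Y alone.

Both tasks are smaller, since v ∈ Z′ and v ∉ U₂. Let 𝒫₁ and 𝒫₂ be their decompositions.

*Combining the decompositions.* Concatenate

1. 𝒫₁ in reverse order, with S added to every bag;
2. the bag S ∪ S₁ ∪ S₂;
3. 𝒫₂.

Every vertex of U₁ ∩ U₂ lies in some Q_i, hence in N(Q_i∖U₁). Therefore

(U₁ ∩ U₂)∖Z ⊆ (S ∪ S₁) ∩ S₂.

Together with S ∩ U₂ ⊆ S₂, this shows that each vertex occupies an interval of bags.

Edges inside U₁∖Z or inside U₂∖Z are covered. Any other edge of Γ[U∖Z] joins some u ∈ Y to some u′ ∈ U₂∖U₁. Then u′ ∈ N(Y) ∩ U₂, so u′ ∈ S₂ and u′ lies in some Q_i∖U₁. Hence u ∈ S ∪ S₁, and the middle bag covers the edge.

The first bag contains S. The first and third parts satisfy the cost bound by induction. Applying (3) to all three tasks shows that each of S, S₁, S₂ costs at most m². Since ‖Z‖ ≤ m², the middle bag satisfies the bound too. ∎

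**Theorem 6.** If rk_m(G) ≤ r, then for every profile of H⁺ the graph G has a path decomposition of cost at most K_r := (r + 1)(4m² + m).

*Proof.* We use the following *insertion* operation. Suppose G[X] has a path decomposition of cost at most a. Suppose also that some pairwise non-touching sets outside X each have a path decomposition of cost at most a′, and each have their neighbourhood inside a bag. Repeating that bag and adding the set's bags to the copies gives a path decomposition of the union, of cost at most a + a′.

We induct on r, for all induced subgraphs of G, with K_{−1} = 0. We may assume that G is connected and has rank exactly r. Call a connected set *big* if it has rank r. No m-fan has all its blades big.

*Step 1: territories.* Root the tree decomposition. For a connected set D, let t_D be the highest node whose bag meets D, and choose v_D ∈ D in that bag. Define a rooted tree of *territories*: the root is V(G), and the children of D are the components of D∖{v_D}.

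Incomparable territories do not touch. Every neighbour of a territory D is v_{D′} for some ancestor D′. Such a neighbour occurs in a bag at or above t_D, and also in a bag meeting D. So it occurs at t_D. Thus N(D) ∪ {v_D} is flat.

Call the minimal big territories *terminals*, and let Π be the union of their neighbourhoods. Each terminal is a component of G − Π. The other components of G − Π touch no terminal.

*Step 2: every component W of G − Π has a path decomposition of cost at most m + K_{r−1}.* Let 𝒯 be the subtree of big territories that meet W. We claim that 𝒯 has fewer than m members at each depth. If W is a terminal, then 𝒯 is a path and the claim holds.

Otherwise, suppose D₁, …, D_m ∈ 𝒯 have the same depth, and choose terminals B_i ⊆ D_i. Inside D_i take a shortest path from W ∩ D_i to B_i. It has at least two edges. Let d_i be its penultimate vertex, and add all its earlier vertices to W. The enlarged set is the hub of an m-fan with connectors d_i and big blades B_i. This contradiction proves the claim.

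Let X_j be the union of N(D) ∪ {v_D} over the members D of 𝒯 at depth j. Then c(X_j) ≤ m. The X_j form a path decomposition of the graph induced on {v_D : D ∈ 𝒯}, because N(D′) ⊆ N(D) ∪ {v_D} whenever D′ is a child of D.

Insert the non-big children of the members of 𝒯, using induction. The result covers W: if D is the smallest big territory containing u ∈ W, then u = v_D or u lies in a non-big child of D. Now restrict to W.

*Step 3: decomposing Π.* Let Γ be G[Π] with N(W) made into a clique for every component W of G − Π. Let 𝒬 consist of the neighbourhoods of the terminals. These are flat cliques covering Π. We verify (∗).

Given Y and J, let Y⁺ be Y together with all components of G − Π adjacent to Y. Then Y⁺ is connected in G, and N_Γ(Y) ⊆ N_G(Y⁺). A terminal whose neighbourhood belongs to J does not touch Y⁺.

In a minimal subfamily of J covering N_Γ(Y) ∩ ⋃J, each member contains a vertex of N_Γ(Y) that lies in no other member. So m members would give an m-fan with hub Y⁺ and terminals as blades. Hence (∗) holds.

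By Lemma 5, Γ has a path decomposition of cost at most 4m². Each clique N(W) lies in one of its bags. Inserting the components from Step 2 gives cost at most 4m² + m + K_{r−1} = K_r. ∎

## 6. Cheap elimination forests

We return to profiles of H. In this section adw(H) ≤ w, rk_m(G) ≤ r, and G has no induced path on t vertices. The next lemma is a variant of Gyárfás's path argument.

**Lemma 7.** There is κ = κ(m, r, t) such that every connected set C has a connected subset D(C) with these properties. It has at most κ vertices, it has the same rank as C, and it touches every connected subset of C of that rank.

*Proof.* First, a connected set of rank at least j contains a connected set of rank at least j and size at most κ_j, where κ₀ = 1 and κ_{j+1} = m(κ_j + 2t + 1). To see this, take a witnessing fan and shrink each blade inductively. Reconnect it to its connector by a shortest path in the old blade. Then shrink the hub to at most m shortest paths from one of its vertices to neighbours of the connectors. All these paths have fewer than t vertices.

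Now work in G[C], and call connected sets with the rank of C *big*. Let D₀ = X₀ be a big set of size at most κ_r, and let D_{−1} = ∅. We construct connected sets D_j while maintaining the following invariant:

> Every big component of C∖N[D_j] has a neighbour in N(D_j)∖N[D_{j−1}].

For j = 0 this follows from the connectivity of C.

Let X_{j+1} be a minimal subset of N(D_j)∖N[D_{j−1}] that contains a neighbour of every such component. Put D_{j+1} = D_j ∪ X_{j+1}. By minimality, each vertex of X_{j+1} is the only neighbour in X_{j+1} of some big component. Thus |X_{j+1}| < m, since otherwise D_j is the hub of an m-fan with big blades.

A big component C′ of C∖N[D_{j+1}] lies in a big component C″ of C∖N[D_j]. The inclusion is proper, because C″ is adjacent to X_{j+1}. So C′ has a neighbour in C″. That neighbour lies in N(D_{j+1})∖N[D_j], which preserves the invariant.

Every vertex of X_{j+1} has a neighbour in X_j and none in D_{j−1}. So a nonempty X_j yields an induced path on j + 1 vertices. Hence X_t = ∅, and C∖N[D_{t−1}] has no big component. Take D(C) = D_{t−1} and κ = κ_r + mt. ∎

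**Theorem 8.** For every profile, G has an elimination forest in which every path from a root, read as a sequence, has price at most κ(r + 1)w.

*Proof.* We use a primal–dual procedure. A state consists of a connected set C, a sequence Z ⊇ N(C) disjoint from C, and *payments* p: V → ℝ≥0, such that:

- (I1) p(X) ≤ b_e(X) whenever Z ∩ e ⊆ X ⊆ e ∈ E;
- (I2) ‖Z‖ ≤ p(Z).

Start with each component of G, the empty sequence and p = 0.

In a state, raise p by the same amount ε ≥ 0 on all vertices of D(C), taking ε maximal subject to (I1). Some constraint (e, X) with X ∩ D(C) ≠ ∅ is then tight. The set X∖Z is nonempty. It lies in C, because e ⊆ N[C]. Append it to Z. By (P2) and (I1), the price rises by at most

b_e(X) − b_e(Z ∩ e) ≤ p(X) − p(Z ∩ e) = p(X∖Z).

So (I2) is preserved. Enlarging Z only removes constraints from (I1).

In the forest, place the new vertices as a chain below the previous last vertex of Z. Continue independently in each component of C∖X, with its own copy of Z and p. This produces an elimination forest.

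Consider a branch of the recursion, with sets C₁ ⊃ C₂ ⊃ ⋯ and increments ε₁, ε₂, …. By (I1) with X = e, its final payment vector p is a weighting. Choose a tree decomposition all of whose bags have p-weight at most w.

For each j ≤ r, the sets D(C_i) for which C_i has rank j pairwise touch, by Lemma 7. So one bag meets them all, and their increments sum to at most w. It follows that

‖Z‖ ≤ p(V) ≤ κ Σ_i ε_i ≤ κ(r + 1)w. ∎

## 7. The obstructions

**Lemma 9.** Let m = 2^s and rk_m(G) ≥ m. The nodes x of the complete binary tree of height ms can be assigned induced paths P_x of G such that:

1. the paths of an inner node and its two children have a common vertex;
2. each edge of H meets P_x for at most 3m nodes x.

Moreover, apw(H) ≥ s/12.

*Proof.* Unfold the definition of rank along the complete m-ary tree of height m. Each node z receives a connected set B_z. If z is inner, then B_z contains a fan with hub Y_z, and with a blade B_{z′} and a connector d_{z′} for each child z′. Choose y_z ∈ Y_z for inner nodes and y_z ∈ B_z for leaves.

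Give the root the one-vertex path y_root. Give each child z′ of z an induced path from y_z to y_{z′} inside Y_z ∪ {d_{z′}} ∪ B_{z′}. Identify the m-ary nodes with the binary nodes whose depth is divisible by s. Give the m − 2 binary nodes strictly between z and its m-ary children the one-vertex path y_z. Property 1 follows.

Say that z *owns* these m − 2 paths and the m paths of its children. All of them lie in B_z.

An edge e of H is a clique of G. So the nodes z with e ∩ B_z ≠ ∅, if there are any, form a path from the root. If e meets B_{z′} for a child z′ of z, then e avoids Y_z, the other blades and their connectors. In that case it meets at most one path owned by z. Only the last node on the path can contribute more, and it contributes at most 2m − 2. Including the root's own path, the total is at most 1 + m + (2m − 2) ≤ 3m.

An induced path meets a clique in at most two vertices. Hence μ(v) = |{x : v ∈ P_x}|/(6m) is a weighting. Given a path decomposition of G, replace each bag by the set of nodes whose paths meet it. This gives a path decomposition of the binary tree, whose pathwidth is at least ms/2. So some original bag has weight at least s/12. ∎

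**Theorem 10.** On a class of hypergraphs of bounded adaptive width:

1. apw is bounded if and only if rk_m is bounded for some m;
2. atd is bounded if and only if apw is bounded and the induced paths of the primal graphs have bounded length.

*Proof.* (1) If apw is bounded, Lemma 9 gives rk_m < m for a sufficiently large power of two m. Conversely, given a weighting μ, take a tree decomposition whose bags have weight at most w. Then μ/w is a weighting of H⁺, and Theorem 6 with (P3) gives apw ≤ wK_r.

(2) Sufficiency follows from part 1, Theorem 8 and (P3). For necessity, recall that apw ≤ atd. Also, weight 1/2 on an induced t-vertex path is a weighting. In any elimination forest, some path from a root contains at least log₂ t of these vertices. So atd ≥ (log₂ t)/2. ∎

## 8. Proof of Theorem A

By Lemma 1 we may work with H-instances, where H ∈ ℋ. Instances with an empty list are rejected at once.

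### Membership in TREE

Guess a discrete profile, and find a tree decomposition as in Theorem 4. Fix a cheapest sequence containing each bag. By Lemma 2, codes for these sequences have f(k) + O(log n) bits.

Guess a code for the root bag. Then repeatedly choose a child universally and guess a code for it, keeping only two consecutive codes. Check that consecutive codes agree on the intersection of their bags. For every edge e inside the current bag, check that some row of R_e agrees with the decoded assignment. These checks decode one vertex at a time, so they need only pl-space.

An accepting computation tree yields compatible assignments to all bags, hence a solution. Conversely, a solution yields an accepting computation tree by Lemma 2(3). Each run uses f(k) log n existential bits and f(k) universal bits.

### Membership in PATH when apw is bounded

By Theorem 10, rk_m is bounded for some fixed m. Guess a discrete profile of H, and find a tree decomposition and sequences as above.

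For each bag X, list the restrictions to X of the decodings of all codes for its sequence. These lists form an H⁺-instance of size f(k)n^{O(1)}. It is pl-space computable, so we recompute its bits on demand. If h solves the original instance and the guessed profile is the one Lemma 2(3) gives for h, then h also solves this H⁺-instance.

Now guess a discrete profile of H⁺. Theorem 6 gives a path decomposition of G of bounded cost. Run the preceding algorithm along this path, using codes relative to the H⁺-instance and checking the original lists R_e. Correctness follows as before, and no universal choices are needed.

### Membership in para-L when atd is bounded

By Theorem 10, Theorem 8 applies. For each discrete profile, find its elimination forest and run the following procedure at every root.

At a vertex v, the tape holds a code for the proper ancestors of v. Try every index for v. For each index, check the edges whose lowest vertex is v, and recursively check all children of v. Succeed if some index passes all checks. Accept if, for some profile, the procedure succeeds at every root.

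The value of a vertex depends only on the indices along its path from the root. So successful choices define a single assignment to V. Each edge lies on such a path, so this assignment is a solution. Conversely, every solution is found under its profile from Lemma 2(3).

Apart from data depending only on **A** and the reusable space for checking and decoding, the algorithm stores one code of f(k) + O(log n) bits. This proves part 1.

### PATH-hardness in part 2

By Theorem 10, the primal graphs contain arbitrarily long induced paths. The problem p-Hom(𝒫\*) for paths with individually coloured vertices is PATH-complete [1].

Given an instance, find **A** ∈ 𝒜 such that the primal graph of its core contains the given path as an induced subgraph. Each edge e meets this path in at most two vertices, and two such vertices are consecutive. Let R_e list the partial homomorphisms on this intersection, extended by a fixed dummy value on the rest of e. This H-instance is equivalent to the given instance. Lemma 1 completes the reduction.

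### Part 3

We extend the powering argument used in [3]. Every language in LOGCFL has logspace-uniform circuits of polynomial size and depth O(log n), with unbounded OR gates, binary AND gates and literals as inputs [15]. Fix such a family and an input of length n.

Let Δ consist of the following triples of gates:

- (g, g′, g″) for each AND gate g with inputs g′ and g″;
- (g, g′, g′) for each OR gate g and each input g′ of g;
- (g, g, g) for each literal g.

For a set T of gates, put Φ(T) = {g : (g, g′, g″) ∈ Δ for some g′, g″ ∈ T}. If T₀ is the set of true literals, then Φ^j(T₀) is the set of true gates whenever j is at least the depth of the circuit.

Let m = 2^s. By Theorem 10 we can find **A** ∈ 𝒜 whose core satisfies rk_m ≥ m, together with the paths of Lemma 9. We have g ∈ Φ^{ms}(T) exactly when the binary tree of height ms can be labelled with gates so that

- the root has label g;
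- the leaves have labels in T;
- the labels of each inner node and its children form a triple in Δ.

Encode this as an H-instance. A value for v is a labelling of {x : v ∈ P_x}. For an edge e, consider the at most 3m nodes whose paths meet e. For each labelling of them that satisfies all conditions involving only these nodes, put the induced assignment into R_e.

Since P_x is connected, a solution gives each node x a single label. By Lemma 9(1), every condition is checked. So solutions correspond to valid labellings.

The instance has size f(m)n^{O(m)} and is computable from Δ, T and g in space f(m) + O(m log n). If p-Hom(𝒜) ∈ para-L, we can therefore decide whether g ∈ Φ^{ms}(T) in space f(m) + O(m log n). The constant in the O-term is independent of m.

Choose a logspace computable power of two m = m(n) that tends to infinity slowly enough that f(m) ≤ log n and ms ≤ log n for large n. Compose O(log n/(ms)) copies of this procedure, recomputing the bits of the intermediate sets on demand. The total space is

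O(log n/(ms)) · O(m log n) = O(log² n/s) = o(log² n).

If instead p-Hom(𝒜) ∈ para-NL, the Immerman–Szelepcsényi theorem gives nondeterministic procedures in the same space for both g ∈ Φ^{ms}(T) and its negation. Whenever one of them reads a bit of an intermediate set, guess the bit and verify it recursively. Space again adds over the levels, so LOGCFL ⊆ NSPACE(o(log² n)). ∎

## 9. Proof of Theorem B

The example was suggested by graphs without long induced paths that separate tree depth from 2-treedepth [16].

*The class.* For m ≥ 2, take the nodes of the complete (m+1)-ary tree of height m + 1 as vertices. For each inner node z, let the edge e_z consist of z, its ancestors and its children. Give each edge its own relation symbol, holding for one tuple. The resulting structures are cores, and they form the class 𝒜.

The edges, arranged along the inner nodes, form a tree decomposition. So the structures are acyclic and have adw ≤ 1.

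Two vertices are adjacent exactly when they are siblings or one is an ancestor of the other. The proper descendants of a node of height j ≥ 1 form a connected set of rank at least j − 1. For the induction step, use one child as the hub, the other m children as connectors, and their sets of proper descendants as blades. Hence rk_m ≥ m. By Lemma 9, 𝒜 falls under case 3.

*A time–space trade-off.* Fix ε > 0. We solve p-Hom(𝒜) in time f(k)n^{1/ε+O(1)} and space f(k)n^ε log n.

A *state* (z, a) consists of an inner node z and an assignment a to z and its ancestors. It is *good* if a extends to satisfy all edges e_y with y in the subtree of z. Its *mass* is the total number of rows of these edges that agree with a. Masses are at most n, and states of mass zero are rejected immediately. At most f(k)n states have positive mass.

A state (z, a) is good exactly when some row of e_z extends a and induces a good state at every inner child of z. The instance is solvable exactly when some state at the root is good.

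Call a child state of (z, a) *heavy* if its mass is at least n^{−ε} times the mass of (z, a). For a fixed child, the masses of its states extending a sum to at most the mass of (z, a). So that child has at most n^ε heavy states.

To evaluate (z, a), first evaluate each heavy child state once and store the answers. Then scan the rows of e_z, evaluating the other child states whenever they are needed. The space bound follows, since the recursion depth and the number of children depend only on k.

A chain of states of positive mass contains at most 1/ε steps to non-heavy states. Each such step multiplies the number of evaluations by at most n, while a heavy step does not increase it. So each state of positive mass is evaluated at most n^{1/ε} times. This gives the time bound.

*The consequence of hardness.* Deciding whether a digraph has a path of length at most k between two given vertices is in PATH. Suppose this problem pl-reduces to p-Hom(𝒜). Recompute the output of the reduction on demand, and rescale ε. Then for every ε > 0 the problem can be solved in time f(k)n^C and space f(k)n^ε, where C depends on ε but not on k.

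Let k = k(n) tend to infinity slowly enough that f(k) ≤ log n for large n. Reachability is obtained by taking the k-th power of the digraph ⌈log n/log k⌉ times. Composing these computations on demand takes time n^{O(⌈log n/log k⌉)} = n^{o(log n)} and space O(n^ε log² n). Since ε was arbitrary, the theorem follows. ∎
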